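\documentclass[aps,prx,onecolumn,notitlepage]{revtex4-2}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Fermionization and Self-Ordering of Arbitrarily Many Photons in Chiral Chains of Three-Level Emitters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Photons that pass a chain of chirally coupled three-level emitters can repel each other. Simulations with up to four photons have found ordered pulse trains, in a regime where the two-photon bound state is absent. Here we solve the long-pulse limit of this problem for every photon number, starting from the exact scattering matrix. We first give a necessary and sufficient condition for the bound state in closed form. We then prove that long pulses propagate as a Tonks-Girardeau gas for almost all emitter parameters, whether or not a bound state exists and even when collisions can be inelastic. Finally, we prove that a bright classical pulse orders itself in a uniform chain. Its output correlations of all orders converge to those of a zero-temperature Fermi gas, with a photon-number variance that grows only logarithmically with the counting time. For pulses of a given duration, the period of this photon train is independent of the incident intensity and pulse shape.
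\end{abstract}

\maketitle

\section{Introduction}
A saturable emitter in a unidirectional waveguide \cite{lodahl} makes individual photons interact. For two-level emitters, the best-known consequence is the formation of photon bound states \cite{shen,mahmoodian}, which have recently been separated in time by a cascade of qubits \cite{yang}. Repulsion between photons has been observed in a Rydberg medium \cite{cantu}. It is of interest because it could turn laser light into an ordered sequence of single photons.

Iversen and Pohl found such a repulsion in chains of driven three-level emitters \cite{ip21,ip22}. They located numerically a parameter region without a two-photon bound state, and showed that simulated outputs of three and four photons resemble a fitted wave function of a regular train \cite{ip22}. They left open what order emerges for many photons and long chains.

Related work suggests a connection to the Tonks-Girardeau gas of impenetrable bosons \cite{girardeau}. In arrays of two-level atoms, subradiant states are fermionized \cite{zhang}, and the scattering of two slow polaritons matches the Lieb-Liniger model when it is elastic \cite{schrinski}. The bound and resonance states of two excitations in such arrays have been classified \cite{shi26}. Proposals to prepare an ordered Tonks-Girardeau gas of light start from an effective Lieb-Liniger Hamiltonian and raise the interaction adiabatically \cite{chang}, most recently in simulations of a tapered transmission line \cite{tabarelli}. The ramp matters there. A sudden quench of a homogeneous condensate of density $\rho$ relaxes to the featureless correlation function $g^{(2)}(x)=1-e^{-4\rho|x|}$ \cite{kormos}.

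In this work, we show that a uniform chain orders a bright pulse without any ramp. We obtain three results for the model of Ref.~\cite{ip22}. The first is the exact boundary of the region without a bound state. The second is a proof that the microscopic $n$-photon dynamics of long pulses converges to Tonks-Girardeau dynamics, for every $n$. The third gives all correlation functions of the transmitted train when the photon number is large.

Section~\ref{sec:model} sets up the scattering matrix, and Section~\ref{sec:bound} treats the bound state. Fermionization and self-ordering follow in Sections~\ref{sec:fermi} and \ref{sec:order}. Section~\ref{sec:scales} evaluates the relevant scales, and Section~\ref{sec:summary} discusses the limits of the results. The appendices contain the proof of fermionization.

\section{Scattering matrix of the chain}\label{sec:model}
We consider $N$ identical emitters without loss. The guided mode couples $\ket g$ to $\ket e$ with emission rate $\Gamma\equiv2\gamma$, and a control field couples $\ket e$ to $\ket b$ with Rabi frequency $\Omega>0$. Frequencies are measured from the carrier, whose one- and two-photon detunings are $\Delta$ and $\bar\Delta$. In the basis $(\ket e,\ket b)$, let
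\begin{equation}
h=\begin{pmatrix}\Delta&\Omega\\ \Omega&\bar\Delta\end{pmatrix},\qquad
\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
v=\begin{pmatrix}\sqrt\Gamma\\0\end{pmatrix},\qquad K=h-i\gamma\Pi ,
\end{equation}
and abbreviate $\Sigma=\Delta+\bar\Delta$ and $\Lambda=\Delta\bar\Delta-\Omega^2$.

The amplitude to absorb a photon and emit it a time $u>0$ later is $R(u)=-v^\dagger e^{-iKu}v$, which decays exponentially. A photon with amplitude $e^{-i\omega t}$ is transmitted with the factor
\begin{equation}
T(\omega)=1+\int_0^\infty du\,R(u)e^{i\omega u}=\frac{\bar D(\omega)}{D(\omega)},\qquad
D(\omega)=\omega^2-\Sigma\omega+\Lambda+i\gamma(\omega-\bar\Delta).
\end{equation}
A bar on a polynomial conjugates its coefficients. Expanding gives $T(\omega)=T(0)\exp[i\tau\omega+i\beta\omega^2+O(\omega^3)]$, with the delay and dispersion
\begin{equation}
\tau=\frac{\Gamma(\Omega^2+\bar\Delta^2)}{\Lambda^2+\gamma^2\bar\Delta^2},\qquad
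\beta=\frac{\Gamma Z}{(\Lambda^2+\gamma^2\bar\Delta^2)^2},\qquad
Z=\Lambda(\bar\Delta^3+2\bar\Delta\Omega^2+\Delta\Omega^2)+\gamma^2\Omega^2\bar\Delta .
\label{eq:beta}
\end{equation}

We describe $n$ photons by a symmetric amplitude $\psi(t_1,\dots,t_n)$ of their arrival times. The unitary $S$-matrix of one emitter follows from the normally ordered input-output expansion \cite{caneva,shi15}. The emitter starts and ends in $\ket g$ and holds at most one excitation, so absorption and emission alternate:
\begin{equation}
\hat S=\sum_{k\ge0}\ \int\limits_{t_1'<t_1<\dots<t_k'<t_k}\prod_{j=1}^k dt_j\,dt_j'\,R(t_j-t_j')\;
\hat a^\dagger(t_1)\cdots\hat a^\dagger(t_k)\,\hat a(t_k')\cdots\hat a(t_1').
\end{equation}
With the measure $\mu(du)=[\delta(u)+R(u)]du$ on $u\ge0$, this reads
\begin{equation}
(S\psi)(\mathbf t)=\int\prod_{j=1}^n\mu(du_j)\,\Theta(\mathbf t,\mathbf u)\,\psi(\mathbf t-\mathbf u).
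\label{eq:S}
\end{equation}
Here $\Theta=1$ if the intervals $[t_j-u_j,t_j]$ with $u_j>0$ are disjoint, and $\Theta=0$ otherwise. All of the nonlinearity is contained in $\Theta$.

The chain acts as $S^N$. We remove the common phase and delay by defining
\begin{equation}
(U\psi)(t_1,\dots,t_n)=T(0)^{-n}\,(S\psi)(t_1+\tau,\dots,t_n+\tau).
\label{eq:U}
\end{equation}

\section{Exact threshold for the two-photon bound state}\label{sec:bound}
Two photons whose total frequency is twice the carrier have an amplitude $F(r)$ that depends only on $r=|t_2-t_1|$. A bound state is a square-integrable solution of $SF=\lambda F$ with $|\lambda|=1$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $(\Delta,\bar\Delta)\neq(0,0)$. There is exactly one bound state if}
\begin{equation}
\Delta\bar\Delta<\Omega^2\left[1-\frac{\Gamma^2\bar\Delta^2}{4(\Omega^2+\bar\Delta^2)^2}\right],
\label{eq:threshold}
\end{equation}
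\emph{and there is none otherwise.}
\medskip

To prove this, we write Eq.~\eqref{eq:S} for $t_1<t_2$ in terms of two emitter amplitudes,
\begin{subequations}\label{eq:AB}
\begin{align}
F_0&=F-iv^\dagger A, & A(r)&=-i\int_0^\infty du\,e^{-iKu}vF(r+u),\\
SF&=F_0-iv^\dagger B, & B(r)&=e^{-iKr}A(0)-i\int_0^r du\,e^{-iK(r-u)}vF_0(u).
\end{align}
\end{subequations}
The function $F_0$ collects the processes in which the later photon is not absorbed. The two terms of $B$ describe its absorption before and after $t_1$.

Set $\xi=A+B$ and $w=i(A-B)$. Differentiating Eq.~\eqref{eq:AB} gives
\begin{equation}
\xi'=-\gamma\Pi\xi+hw,\qquad w'=\gamma\Pi w-h\xi+2i\gamma\Pi\xi-2vF,\qquad w(0)=0,
\label{eq:xiw}
\end{equation}
and the eigenvalue equation becomes $(1-\lambda)F=iv^\dagger\xi$. Conversely, every square-integrable solution of these equations satisfies Eq.~\eqref{eq:AB}, because the homogeneous solutions $e^{iKr}$ for $A$ grow.

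The value $\lambda=1$ does not occur. It requires $\xi_1\equiv0$, so that
\begin{equation*}
\Delta w_1+\Omega w_2=0,\qquad \xi_2'=\Omega w_1+\bar\Delta w_2,\qquad w_2'=-\bar\Delta\xi_2 .
\end{equation*}
If $\Delta\ne0$, then $w_2''$ is a constant multiple of $w_2$. Decay and $w_2(0)=0$ force $w_2\equiv0$, and then $w_1=\xi_2=0$. If $\Delta=0$ and $\bar\Delta\neq0$, we find in turn $w_2=0$, $\xi_2=0$ and $w_1=0$. In both cases $F=0$.

For $\lambda\ne1$, the number $\zeta=2i\gamma(1+\lambda)/(1-\lambda)$ is real and determines $\lambda$. With $\tilde h=h+\zeta\Pi$, the vector $X=(\xi,w)$ obeys
\begin{equation}
X'=MX,\qquad M=\begin{pmatrix}-\gamma\Pi&h\\-\tilde h&\gamma\Pi\end{pmatrix}.
\end{equation}
Since $h$ and $\tilde h$ are symmetric, $M$ is a real Hamiltonian matrix and its spectrum is symmetric under a change of sign. Its decaying subspace is therefore real and at most two-dimensional. We may take $X$ real, and it decays if and only if
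\begin{equation}
(M^2+sM+q)X(0)=0\quad\text{for some } s>0,\ q>0 .
\label{eq:Hurwitz}
\end{equation}

For $X(0)=(\xi,0)$, the two blocks of Eq.~\eqref{eq:Hurwitz} are
\begin{equation}
s\tilde h\xi=\gamma\Omega\begin{pmatrix}-\xi_2\\ \xi_1\end{pmatrix},\qquad
\gamma(\gamma-s)\Pi\xi+q\xi=h\tilde h\xi .
\end{equation}
The upper component of the first block excludes $\xi_1=0$. We thus set $\xi=(1,y)^T$, after which this component only fixes $\zeta$. The other three components are
\begin{equation}
\bar\Delta y=\frac{\Omega(\gamma-s)}{s},\qquad
qy=\frac{\gamma\Omega}{s}(\bar\Delta-\Omega y),\qquad
\gamma(\gamma-s)+q=\frac{\gamma\Omega}{s}(\Omega-\Delta y).
\label{eq:three}
\end{equation}
For $\bar\Delta=0$ they have the unique solution $s=\gamma$, $y=0$, $q=\Omega^2$, in agreement with Eq.~\eqref{eq:threshold}.

For $\bar\Delta\ne0$, the second equation shows that $y\neq0$. Eliminating $y$, and multiplying the third equation by $\bar\Delta^2s^2/[\gamma(\gamma-s)]$, we find
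\begin{equation}
q=\gamma\left(\frac{\bar\Delta^2}{\gamma-s}-\frac{\Omega^2}{s}\right),\qquad
s^2\left(\bar\Delta^2+\frac{q^2}{\gamma^2}\right)=\Omega^2(\Omega^2-\Delta\bar\Delta).
\label{eq:sq}
\end{equation}
By the first relation, $s$ and $q$ are both positive exactly when $s_0<s<\gamma$, where $s_0=\gamma\Omega^2/(\Omega^2+\bar\Delta^2)$. On this interval $q$ increases from $0$ to $\infty$. The left side of the second relation therefore increases strictly from $s_0^2\bar\Delta^2$ to $\infty$. A solution exists if and only if $s_0^2\bar\Delta^2<\Omega^2(\Omega^2-\Delta\bar\Delta)$, and it is unique. This inequality is Eq.~\eqref{eq:threshold}, which completes the proof.

The numbers $s$ and $q$ are the sum and product of the two decay rates. One rate vanishes linearly at the threshold, which accounts for the diverging width of the bound state seen in Ref.~\cite{ip22}. For $\Delta=0.5\Gamma$ and $\bar\Delta=0.4\Gamma$, Eq.~\eqref{eq:threshold} gives $\Omega_c\approx0.509\Gamma$. That work indeed finds a bound state at $\Omega=0.52\Gamma$ and none at $\Omega=0.35\Gamma$.

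\section{Fermionization of long pulses}\label{sec:fermi}
Photons in a long pulse collide with a small relative frequency. Their collisions are governed by a solution of $UF_*=F_*$ that grows linearly,
\begin{equation}
F_*(r)=r-a+C_*e^{-\kappa r},\qquad \kappa^2=-\frac{Z}{\bar\Delta\Lambda},
\label{eq:Fstar}
\end{equation}
where we take $\kappa>0$ if $\kappa^2>0$. Appendix~\ref{app:zero} constructs $F_*$ and the scattering length $a$ whenever
\begin{equation}
\bar\Delta\,\Lambda\,Z\,(\Lambda+\gamma\kappa-\kappa^2)\neq0 .
\label{eq:regular}
\end{equation}
We call such parameters $(\Gamma,\Delta,\bar\Delta,\Omega)$ regular. The others lie on finitely many algebraic surfaces.

For $\kappa^2>0$, slow collisions are elastic. For $\kappa^2<0$, an inelastic channel is open, and two carrier photons can be converted to the frequencies $\pm|\kappa|$.

Let $\sigma=1/\epsilon$ be the pulse duration, with the emitter parameters held fixed. Every $n$-photon amplitude can be written in terms of an antisymmetric function $\phi$ of the scaled times $x_j=t_j/\sigma$, through the unitary Bose-Fermi map \cite{girardeau}
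\begin{equation}
(J_\epsilon\phi)(\mathbf t)=\epsilon^{n/2}\prod_{i<j}\sgn(t_j-t_i)\,\phi(\epsilon\mathbf t).
\end{equation}
We write $\phi_z$ for the free evolution over the scaled chain length $z=N/\sigma^2$,
\begin{equation}
\partial_z\phi_z=-i\beta\nabla^2\phi_z,\qquad \phi_0=\phi .
\label{eq:free}
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{The following holds for all regular parameters with $\kappa^2>0$, and for Lebesgue-almost all parameters with $\kappa^2<0$. For every $n$, every antisymmetric $\phi\in L^2(\mathbb R^n)$ and every $z_1>0$,}
\begin{equation}
\lim_{\epsilon\to0}\ \max_{N\le z_1/\epsilon^2}\big\|U^NJ_\epsilon\phi-J_\epsilon\phi_{N\epsilon^2}\big\|=0 .
\label{eq:TG}
\end{equation}
\emph{For regular parameters with $\kappa^2>0$ and Schwartz functions $\phi$, the error is $O(\epsilon^{1/2}|\ln\epsilon|^{5/2})$.}
\medskip

The proof is given in Appendices~\ref{app:step} and \ref{app:open}. A fermionized amplitude is proportional to $r$ when two photons meet. Replacing $r$ by $F_*(r)$ gives a trial state whose error per emitter is of order $\epsilon^{5/2}$, up to logarithms, including all collisions of three or more photons. The accumulated error thus stays small over $\epsilon^{-2}$ emitters. An open channel needs a further argument, since converted photons cross the pulse and scatter again. We control them by continuing the emitter parameters to complex values.

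Theorem 2 applies on both sides of the threshold \eqref{eq:threshold}. Long pulses therefore show photon repulsion even when a bound state exists.

The theorem also gives the output explicitly. Consider $n$ photons in the mode $f(x)=\pi^{-1/4}e^{-x^2/2}$, the input studied in Ref.~\cite{ip22}. For even $n$, we have $\prod_{i<j}\sgn(x_j-x_i)=\Pf[\sgn(x_j-x_i)]$ \cite{debruijn}. Hence $\phi$ is a sum of products of pair functions $\sgn(x_j-x_i)f(x_i)f(x_j)$ in disjoint variables.

Equation~\eqref{eq:free} convolves each variable with a Gaussian of complex variance $\varrho=-2i\beta z$. Performing this convolution in the center-of-mass and relative coordinates of each pair yields
\begin{equation}
\phi_z(\mathbf x)=\prod_{j=1}^n\frac{e^{-x_j^2/[2(1+\varrho)]}}{\pi^{1/4}\sqrt{1+\varrho}}\;
\Pf\left[\erf\frac{x_j-x_i}{2\sqrt{\varrho}\sqrt{1+\varrho}}\right]_{i,j=1}^n ,
\label{eq:Pf}
\end{equation}
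with principal square roots. For odd $n$, the antisymmetric matrix is bordered by a last column of ones.

For $x_1<\dots<x_n$, Eq.~\eqref{eq:Pf} is the limiting photon amplitude. It has no fit parameters, and it vanishes whenever two detection times coincide. Related Pfaffian structures occur after interaction quenches of atomic gases \cite{denardis}.

\section{Self-ordering of bright pulses}\label{sec:order}
We now let the photon number grow. The input is a coherent state with amplitude $\alpha(x)$ in scaled time, with $\int|\alpha|^2dx=\bar n$, or a Fock state of $\bar n$ photons in the same mode. Let $I=(-\frac12,\frac12)$. We call a family of pulses \emph{bright on $I$} if $\alpha$ is continuously differentiable in $I$ and, as $\bar n\to\infty$,
\begin{equation}
\int_{\mathbb R\setminus I}|\alpha|\,dx\to0,\qquad
\frac1{|\alpha|}+\frac{|\alpha'|}{|\alpha|^3}\to0\ \text{ uniformly on compact subsets of } I .
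\label{eq:bright}
\end{equation}

This includes $\alpha=\sqrt{\bar n}f$ for any fixed complex mode $f$ that is smooth and nonzero in $I$ and vanishes outside. It also includes Gaussian envelopes $e^{-t^2/2\sigma_G^2}$ if we choose $\sigma=2\sigma_G\sqrt{\ln\bar n}$. In that case $\alpha=(4\ln\bar n/\pi)^{1/4}\,\bar n^{(1-4x^2)/2}$, and the integral in Eq.~\eqref{eq:bright} is $O[(\ln\bar n)^{-3/4}]$.

Let $G^{(k)}(t_1,\dots,t_k)$ be the normally ordered $k$-photon density of the output.

\medskip\noindent\textbf{Theorem 3.} \emph{Take emitter parameters covered by Theorem 2 and pulses that are bright on $I$. Fix $z>0$ and let $N=\lfloor z\sigma^2\rfloor$. Then, for every $k$,}
\begin{equation}
\lim_{\bar n\to\infty}\lim_{\sigma\to\infty}\sigma^kG^{(k)}(N\tau+\sigma x_1,\dots,N\tau+\sigma x_k)
=\det\left[\frac{\sin[\pi(x_i-x_j)/\ell]}{\pi(x_i-x_j)}\right]_{i,j=1}^k ,
\label{eq:sine}
\end{equation}
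\emph{where $\ell=4\pi|\beta|z$. The inner limit holds in $L^1$, and the outer limit is locally uniform.}
\medskip

We begin the proof with the inner limit. Theorem 2 gives norm convergence in each photon-number sector. The number distribution is conserved and has finite moments, so the densities converge in $L^1$.

Let $\Phi$ be the fermionic image of the input and $\hat c(u)$ the fermion field, and write $\hat c[g]=\int g^*(u)\hat c(u)du$. The limiting density is
\begin{equation}
\big\|\hat c[g_{x_k}]\cdots\hat c[g_{x_1}]\Phi\big\|^2,\qquad
g_x^*(u)=\frac{e^{-i(x-u)^2/(4\beta z)}}{\sqrt{-4\pi i\beta z}} ,
\label{eq:density}
\end{equation}
where $g_x^*$ is the propagator of Eq.~\eqref{eq:free}.

Next we split each $g_x$ into its parts inside and outside $I$, and let the outside parts act first. The function $g_x$ is bounded, and $\|\hat c(u_1)\cdots\hat c(u_l)\Phi\|\le\prod_i|\alpha(u_i)|$. The inside parts obey $\|\hat c[g]\|\le\|g\|$. Every term with an outside part therefore tends to zero by Eq.~\eqref{eq:bright}, and we restrict $g_x$ to $I$ from now on.

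The main step is that every fermionic mode in $I$ becomes fully occupied. Define $m(u)=\int_{-\infty}^u|\alpha|^2dx$. In $\langle\hat c^\dagger(u)\hat c(u')\rangle$, each other photon between $u$ and $u'$ contributes a minus sign. Averaging these independent signs, as in Refs.~\cite{kormos,mazza}, gives
\begin{equation}
\langle\hat c^\dagger(u)\hat c(u')\rangle=\alpha^*(u)\alpha(u')\,\mathcal K\big(m(u)-m(u')\big).
\end{equation}
Here $\mathcal K(y)=e^{-2|y|}$ for a coherent state, and $\mathcal K(y)=(1-2|y|/\bar n)^{\bar n-1}$ for a Fock state.

Let $g$ be smooth with compact support in $I$, and write $g(u)=\alpha(u)\tilde g(m(u))$, so that $\|\tilde g\|=\|g\|$. The coherent-state kernel is a probability density with second moment $1/2$. Therefore
\begin{equation}
\big\|\hat c[g]^\dagger\Phi\big\|^2=\|g\|^2-\big\|\hat c[g]\Phi\big\|^2
=\frac12\int dy\,\mathcal K(y)\,\|\tilde g(\cdot+y)-\tilde g\|^2
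\le\frac14\int\frac{|(g/\alpha)'|^2}{|\alpha|^2}\,du ,
\label{eq:hole}
\end{equation}
which tends to zero by Eq.~\eqref{eq:bright}.

For a Fock state, the part of $\mathcal K$ with $|y|\le\bar n/2$ is again a probability density, with second moment below $1/2$. On the remaining range, $|\mathcal K(m'-m)|\le e^{-m}e^{-(\bar n-m')}$ for $0\le m<m'\le\bar n$ and $\bar n\ge2$. This adds at most $2\sup|g/\alpha|^2\to0$ to Eq.~\eqref{eq:hole}.

By density, $\hat c[g]^\dagger\Phi\to0$ for all $g\in L^2(I)$. The convergence is uniform on compact sets of such functions, and hence for $g_x$ with bounded $x$.

Finally, we write Eq.~\eqref{eq:density} as an expectation value and anticommute all creation operators to the right. Every term in which one of them reaches $\Phi$ tends to zero. The fully contracted terms sum to the determinant of
\begin{equation}
\int_I g_x^*g_{x'}\,du=e^{-i(x^2-x'^2)/(4\beta z)}\,\frac{\sin[\pi(x-x')/\ell]}{\pi(x-x')} .
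\end{equation}
The phase factors cancel in the determinant, which proves Eq.~\eqref{eq:sine}.

The detection times thus form the sine process, which also describes the ground state of a Fermi gas and the levels of large random Hermitian matrices \cite{mehta}. In physical units, the period and pair correlation of the train are
\begin{equation}
t_0=\frac{4\pi|\beta|N}{\sigma},\qquad
g^{(2)}(t)=1-\left[\frac{\sin(\pi t/t_0)}{\pi t/t_0}\right]^2 .
\label{eq:period}
\end{equation}
The photon number in a window of $\mathcal M$ periods has mean $\mathcal M$. For large $\mathcal M$, its variance is \cite{mehta}
\begin{equation}
\frac{1}{\pi^2}\left[\ln(2\pi\mathcal M)+\gamma_E+1\right]+o(1),
\end{equation}
where $\gamma_E$ is Euler's constant. For a mean of 100 photons this is about $0.8$, compared with $100$ for coherent light.

The proof also identifies the mechanism. A pulse of duration $\sigma$ has frequency modes spaced by $2\pi/\sigma$, and fermionization leaves exactly one photon in each mode near the carrier. Dispersion then delays neighboring modes by $2|\beta|N\times2\pi/\sigma=t_0$. The intensity fluctuations of the input end up in modes far from the carrier, which move away from the center of the pulse.

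The ordered region is extensive. For a rectangular coherent pulse, the second equality in Eq.~\eqref{eq:hole} applies directly to $g_x$. Its phase gradient is at most $k_x=2\pi(|x|+\frac12)/\ell$, so that $\|g_x(\cdot+u)-g_x\|^2\le(k_x^2u^2+2|u|)\|g_x\|^2$. With $u=y/\bar n$, we obtain
\begin{equation}
\frac{\|\hat c[g_x]^\dagger\Phi\|^2}{\|g_x\|^2}\le\frac{\pi^2(|x|+\frac12)^2}{\ell^2\bar n^2}+\frac1{2\bar n}.
\end{equation}
Within $\mathcal M$ periods of the center, the inner limit in Eq.~\eqref{eq:sine} therefore differs from the determinant by $O(\mathcal M/\bar n+\bar n^{-1/2})$ at fixed $k$ and $\ell$. At any given accuracy, the ordered train contains a number of photons proportional to $\bar n$.

\section{Relevant scales}\label{sec:scales}
The multiphoton simulations of Ref.~\cite{ip22} use $\Delta=0.5\Gamma$, $\bar\Delta=0.4\Gamma$ and $\Omega=0.35\Gamma$. For these values, Eqs.~\eqref{eq:beta}, \eqref{eq:Fstar} and \eqref{eq:a} give
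\begin{equation}
\tau\approx6.1/\Gamma,\qquad \beta\approx14/\Gamma^2,\qquad \kappa^2\approx-0.95\,\Gamma^2,\qquad |a|\approx4/\Gamma .
\end{equation}
The inelastic channel is open here, so an elastic theory would not cover this regime. For $N=60$ emitters and a pulse of duration $\sigma=100/\Gamma$, Eq.~\eqref{eq:period} gives $t_0\approx105/\Gamma$.

We expect the asymptotic results to be useful when the incident photon spacing $\sigma/\bar n$ exceeds both $|a|$ and the response time of an emitter. This criterion is an estimate and is not part of the theorems.

\section{Summary and conclusions}\label{sec:summary}
We have determined exactly when a chirally coupled three-level emitter binds two photons, and we have proved that chains of such emitters fermionize long pulses of any photon number. Bright pulses then order into a train with sine-process statistics. This extends the self-ordering found for up to four photons in Ref.~\cite{ip22} to arbitrarily many photons and identifies the resulting state. The oscillations of $g^{(2)}$ decay as $t^{-2}$, so the train has quasi-long-range order and is not a true crystal.

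Three restrictions remain. First, the pulse duration is taken to infinity before the photon number, and we have not bounded how fast $\sigma$ must grow with $\bar n$. In particular, the short-pulse fragmentation of Ref.~\cite{ip22} lies outside our regime. Second, when the inelastic channel is open, our proof allows a null set of exceptional parameters and does not certify any individual parameter point. Third, we assume lossless and perfectly chiral coupling. The effect of imperfections on the ordered train is the main open question for experiments.

\appendix

\section{Two Photons at Zero Relative Frequency}\label{app:zero}
For later use, we allow any transmission coefficient $T=E/D$, where $E$ and $D$ are monic quadratics and $D$ has its zeros in the lower half plane. The physical case is $E=\bar D$. Define
\begin{equation}
R_r(\omega)=\int_0^\infty du\,R(r+u)e^{i\omega u}=\frac{l_0(r)+l_1(r)\,\omega}{D(\omega)} .
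\end{equation}
The second form holds because $D(i\partial_u)R=0$ for $u>0$. Equation~\eqref{eq:S} gives
\begin{equation}
SF(r)=F_0(r)+\int_0^r du\,R(u)F_0(r-u)+\int_0^\infty du\,R(r+u)F(u),
\end{equation}
with $F_0(r)=F(r)+\int_0^\infty R(u)F(r+u)du$. For an exponential, it follows that
\begin{equation}
Se^{-i\nu r}=T(\nu)T(-\nu)e^{-i\nu r}+R_r(-\nu)-T(-\nu)R_r(\nu).
\end{equation}

We multiply by $D(\nu)D(-\nu)$. The resulting identity extends analytically to $\operatorname{Im}\nu\le0$ and can be differentiated at $\nu=0$. With $p=i\partial_r$ and $\chi=r-a+C'e^{-\kappa r}$, where $\operatorname{Re}\kappa\ge0$, we obtain
\begin{equation}
S\,D(p)D(-p)\chi=E(p)E(-p)\chi+l_0(r)\,\big[D(p)-E(-p)\big]\chi\big|_{0}-l_1(r)\,p\big[D(p)+E(-p)\big]\chi\big|_{0}.
\label{eq:chi}
\end{equation}

If $T(0)^2\ne1$, we define $\kappa^2$ through the even quartic
\begin{equation}
E(\nu)E(-\nu)-T(0)^2D(\nu)D(-\nu)=[1-T(0)^2]\,\nu^2(\nu^2+\kappa^2).
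\label{eq:quartic}
\end{equation}
Then $F_*=D(p)D(-p)\chi/D(0)^2$ has the form \eqref{eq:Fstar}. It satisfies $SF_*=T(0)^2F_*$ provided that the two boundary terms in Eq.~\eqref{eq:chi} vanish. These conditions are two linear equations for $a$ and $C'$.

For $E=\bar D$, the condition $T(0)^2\neq1$ means $\bar\Delta\Lambda\ne0$. Comparing coefficients in Eq.~\eqref{eq:quartic} gives
\begin{equation}
\kappa^2=2\Lambda-\Sigma^2+\gamma^2+\frac{\Delta(\Lambda^2-\gamma^2\bar\Delta^2)}{\bar\Delta\Lambda}=-\frac{Z}{\bar\Delta\Lambda},
\end{equation}
which agrees with the relation between degenerate relative momenta in Ref.~\cite{ip21}. The boundary conditions become $\Sigma\chi'+\gamma\bar\Delta\chi=0$ and $\chi'''+\gamma\chi''-\Lambda\chi'=0$ at $r=0$. For regular parameters, they have the unique solution
\begin{equation}
C'=\frac{\Lambda}{\kappa(\Lambda+\gamma\kappa-\kappa^2)},\qquad
a=\frac{\Sigma+C'(\gamma\bar\Delta-\Sigma\kappa)}{\gamma\bar\Delta}.
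\label{eq:a}
\end{equation}
If $\kappa^2<0$, the linear system is nonsingular for both signs of $\kappa$.

\section{Proof of Fermionization for a Closed Channel}\label{app:step}
This appendix uses only four properties of the operator $U$:
\begin{itemize}
\item[(a)] It has the form \eqref{eq:S} and \eqref{eq:U}, where $\mu$ is a multiple of $\delta$ plus an exponentially decaying function.
\item[(b)] $T(\omega)/T(0)=\exp[i\tau\omega+i\beta\omega^2+O(\omega^3)]$ with real $\tau$ and $\beta$.
\item[(c)] There is a solution of $UF_*=F_*$ of the form $r-a+C_*e^{-\kappa r}$ with $\operatorname{Re}\kappa>0$.
\item[(d)] $\|U\|\le1$.
\end{itemize}
All four hold for regular parameters with $\kappa^2>0$.

Let $\phi$ be an antisymmetric Schwartz function, and set $\varphi_j=\frac12(\partial_{j+1}-\partial_j)\phi_z$. For $t_1\le\dots\le t_n$, we define
\begin{equation}
\Psi_z(\mathbf t)=\epsilon^{n/2}\Big[\phi_z-\epsilon a\sum_{j=1}^nj\,\partial_j\phi_z+\epsilon C_*\sum_{j=1}^{n-1}e^{-\kappa(t_{j+1}-t_j)}\varphi_j\Big]_{\mathbf x=\epsilon\mathbf t}
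\label{eq:trial}
\end{equation}
and extend it symmetrically. Then $\|\Psi_z-J_\epsilon\phi_z\|=O(\epsilon)$. All constants below may depend on $n$, $\phi$, $z_1$ and the emitter, and they are uniform for $0\le z\le z_1$.

We estimate the residual $U\Psi_z-\Psi_{z+\epsilon^2}$ pointwise, using the weight $W(\mathbf t)=\epsilon^{n/2}(1+\epsilon|\mathbf t|)^{-n}$. The operator $U$ samples $\Psi_z$ at the points $t_j'=t_j+\tau-u_j$, where $|\Psi_z(\mathbf t')|\le C(1+|\mathbf u|)^nW(\mathbf t)$.

Choose $L=C_1|\ln\epsilon|$ with $C_1$ so large that $e^{-L\operatorname{Re}\kappa}$ and $\int_L^\infty(1+u)^{n+3}|\mu|(du)$ are at most $\epsilon^3$. Dropping or restoring the integration range $u_j>L$ then costs $O(\epsilon^3W)$ in the steps below. For ordered $\mathbf t$, we call a gap $t_{j+1}-t_j$ short if it is at most $2L$. There are three cases.

\emph{(i) No gap is short.} Then $\Theta=1$, and the sampled points remain ordered with gaps larger than $L$. The exponentials in Eq.~\eqref{eq:trial} contribute $O(\epsilon^3W)$. By (b), the zeroth, first and second moments of $\tau-u$ under $\mu/T(0)$ are $1$, $0$ and $-2i\beta$. Taylor expansion shows that $U$ acts on the first two terms of Eq.~\eqref{eq:trial} as $1-i\beta\epsilon^2\nabla_{\mathbf x}^2$, up to $O(\epsilon^3W)$. Both terms solve Eq.~\eqref{eq:free}, so the residual is $O(\epsilon^3W)$.

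\emph{(ii) Only the gap $t_{j+1}-t_j$ is short.} Only photons $j$ and $j+1$ can exchange order or be constrained by $\Theta$. Let $\mathbf x_0$ be the projection of $\epsilon\mathbf t$ onto the plane $x_j=x_{j+1}$. On this plane, antisymmetry gives $\phi_z=0$ and $\partial_{j+1}\phi_z=-\partial_j\phi_z=\varphi_j$, while all other first derivatives vanish. Hence $\sum_ii\,\partial_i\phi_z=\varphi_j$ there, and
\begin{equation}
\Psi_z(\mathbf t')=\epsilon^{n/2+1}\varphi_j(\mathbf x_0)\,F_*(|t'_{j+1}-t'_j|)+O(\epsilon^2L^2W).
\end{equation}
The integrations over $u_j$ and $u_{j+1}$ reproduce the leading term by (c), and each remaining integration gives one. The same expansion holds for $\Psi_{z+\epsilon^2}(\mathbf t)$. The residual is thus $O(\epsilon^2L^2W)$.

\emph{(iii) At least two gaps are short.} Then $\epsilon\mathbf t$ lies within $O(\epsilon L)$ of the intersection of two different planes on which $\phi_z$ vanishes. On this intersection, $\nabla\phi_z$ is normal to both planes and hence zero. Every term of Eq.~\eqref{eq:trial} is therefore $O(\epsilon^2L^2W)$ at $\mathbf t$ and at all sampled points. The same bound holds for the residual.

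The integral of $W^2$ is $O(1)$ over all times and $O(\epsilon L)$ over the region with a short gap. We conclude that
\begin{equation}
\|U\Psi_z-\Psi_{z+\epsilon^2}\|\le C(\epsilon L)^{5/2}.
\end{equation}
By (d), these errors at most add along the chain. For $N\le z_1/\epsilon^2$, this gives
\begin{equation}
\|U^NJ_\epsilon\phi-J_\epsilon\phi_{N\epsilon^2}\|\le C\epsilon^{1/2}|\ln\epsilon|^{5/2}.
\label{eq:rate}
\end{equation}
Schwartz functions are dense and both evolutions are contractions, so Eq.~\eqref{eq:TG} follows for all $\phi$.

\section{Proof of Fermionization for an Open Channel}\label{app:open}
For $\kappa^2<0$, property (c) fails. We embed the emitter in an analytic family whose complex members absorb the converted photons but are transparent at the carrier. The return to real parameters uses a positive harmonic function, an idea familiar from disorder and spectral averaging \cite{lloyd,simon}.

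\subsection{A family of emitters}
The real-linear map $Q\mapsto-i(\bar QD-Q\bar D)$ sends complex polynomials of degree at most one to real polynomials of degree at most three. Since $D$ and $\bar D$ have no common zero, any $Q$ in its kernel is divisible by $D$ and must vanish. Both spaces have real dimension four, so there is a unique $Q$ with $\bar QD-Q\bar D=i\omega^3$.

For small complex $\eta$, we set
\begin{equation}
D_\eta=D+\eta\omega Q,\qquad T_\eta=\frac{\bar D+\eta\omega\bar Q}{D_\eta}=T+\frac{i\eta\omega^4}{DD_\eta}.
\end{equation}
The zeros of $D_\eta$ remain in the lower half plane, and $T(0)$, $\tau$ and $\beta$ do not depend on $\eta$. For real $\omega$, direct expansion gives
\begin{equation}
1-|T_\eta(\omega)|^2=\frac{2\omega^4\operatorname{Im}\eta}{|D_\eta(\omega)|^2}.
\label{eq:loss}
\end{equation}

Let $\mu_\eta$ be the measure with Fourier transform $T_\eta$, and define $U_\eta$ by Eqs.~\eqref{eq:S} and \eqref{eq:U}. This operator is analytic in $\eta$ and has properties (a) and (b). Multiplying $T_\eta$ by a constant leaves $U_\eta$ unchanged.

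For real $\eta$, dividing $D_\eta$ by its leading coefficient gives a monic quadratic close to $D$. Its two complex coefficients determine four real emitter parameters $P_\eta$, and $U_\eta$ is the physical operator of that emitter. The point $P_\eta$ depends smoothly on $\eta$ and on the original parameters $P=P_0$.

\subsection{Complex members of the family}
We now check (c) and (d) for small $\eta$ with $\operatorname{Im}\eta>0$. By Eq.~\eqref{eq:loss}, $|T_\eta(\nu)T_\eta(-\nu)|<|T_\eta(0)|^2$ for all real $\nu\ne0$. The quartic \eqref{eq:quartic}, formed from the monic numerator and denominator of $T_\eta$, therefore has no nonzero real root. Since $\kappa^2$ is close to its nonzero value at $\eta=0$, we can choose $\operatorname{Re}\kappa>0$. The linear system for $a$ and $C'$ remains nonsingular by continuity. This proves (c).

For (d), we realize $T_\eta$ as one output of a lossless emitter, by a standard argument of network synthesis \cite{anderson}. The column $(T_\eta,\sqrt{2\operatorname{Im}\eta}\,\omega^2/D_\eta)^T$ has unit length for real $\omega$. Take a minimal state-space realization of this column,
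\begin{equation}
\dot X=\mathsf AX+\mathsf bf,\qquad f_{\rm out}=\mathsf CX+\mathsf df ,
\end{equation}
and use the norm $\|X\|^2=\int_0^\infty|\mathsf Ce^{\mathsf At}X|^2dt$.

If the input is switched off at time $t$, Parseval's identity gives $\|X(t)\|^2=\int_{-\infty}^t(|f|^2-|f_{\rm out}|^2)dt'$. All pairs $(X,f)$ can be reached, so differentiation in $t$ yields
\begin{equation}
\mathsf A+\mathsf A^\dagger=-\mathsf C^\dagger\mathsf C,\qquad \mathsf b=-\mathsf C^\dagger\mathsf d,\qquad |\mathsf d|=1 .
\end{equation}
These are the relations for an emitter with one ground state and excited-state Hamiltonian $i(\mathsf A-\mathsf A^\dagger)/2$. It couples to two chiral waveguides through the rows of $\mathsf C$, and it is fed by a beam splitter with amplitudes $\mathsf d$.

The $n$-photon scattering of this device is an isometry. By the expansion of Section~\ref{sec:model}, the amplitude for all photons to leave in the first waveguide is Eq.~\eqref{eq:S} with the measure $[\mathsf d_1\delta(u)+\mathsf C_1e^{\mathsf Au}\mathsf b]du=\mu_\eta(du)$. Since $|T_\eta(0)|=1$, we obtain $\|U_\eta\|\le1$.

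\subsection{Return to real parameters}
Let $\phi$ be a normalized antisymmetric Schwartz function. Write $\psi_N=J_\epsilon\phi_{N\epsilon^2}$ and $e_N(\eta)=\|U_\eta^N\psi_0-\psi_N\|$. On a small half disk $|\eta|\le2\eta_0$, $\operatorname{Im}\eta\ge0$, the function
\begin{equation}
H(\eta)=1-\operatorname{Re}\langle\psi_N,U_\eta^N\psi_0\rangle
\end{equation}
is harmonic, and it is nonnegative by (d). For real $\eta$, we have $e_N^2=2H$.

Equation~\eqref{eq:rate} applies at $\eta=i\eta_0$ and gives $H(i\eta_0)\le C\epsilon^{1/3}$ for $N\le2z_1/\epsilon^2$. The Poisson kernel of the half disk, seen from $i\eta_0$, has a positive lower bound on $[-\eta_0,\eta_0]$. Therefore
\begin{equation}
\int_{-\eta_0}^{\eta_0}d\eta\,e_N^2\le C\epsilon^{1/3},\qquad \int_{-\eta_0}^{\eta_0}d\eta\,e_N\le C\epsilon^{1/6}.
\label{eq:mean}
\end{equation}

To make the bound uniform in $N$, we use $\|\psi_{N+l}-\psi_N\|\le Cl\epsilon^2$. Inserting $U_\eta^N\psi_l$, $U_\eta^{N+l}\psi_0$ and $\psi_{N+l}$ in the triangle inequality gives
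\begin{equation}
e_N\le e_l+e_{N+l}+Cl\epsilon^2 .
\end{equation}
We average over $0\le l<l_*=\lceil\epsilon^{-2+1/12}\rceil$ and find, for small $\epsilon$,
\begin{equation}
\max_{N\le z_1/\epsilon^2}e_N\le\frac2{l_*}\sum_{l\le2z_1/\epsilon^2}e_l+Cl_*\epsilon^2 .
\end{equation}
By Eq.~\eqref{eq:mean}, the $\eta$-integral of the right side is $O(\epsilon^{1/12})$. This is summable along $\epsilon_k=k^{-13}$, so Eq.~\eqref{eq:TG} holds along this sequence for almost every $\eta$.

For $\epsilon_{k+1}<\epsilon\le\epsilon_k$, the ratio $\epsilon/\epsilon_k$ tends to one. Hence $\|J_\epsilon\phi_{N\epsilon^2}-J_{\epsilon_k}\phi_{N\epsilon_k^2}\|\to0$ uniformly for bounded $N\epsilon^2$, and the full limit follows. We apply this to all $n$, all integer $z_1$ and a countable dense set of $\phi$. A single null set of $\eta$ then serves for all inputs.

It remains to pass from these curves to the full parameter space. Let $\mathcal B$ be the set of parameters for which the conclusion of Theorem 2 fails. It is a Borel set, by the countable reduction just described. The constant $\eta_0$ can be chosen uniformly for $P$ in a small neighborhood $V$ of any regular point with $\kappa^2<0$.

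For each $P\in V$, we have shown that $P_\eta\notin\mathcal B$ for almost every $\eta\in[-\eta_0,\eta_0]$. By Fubini's theorem, there are arbitrarily small $\eta$ for which $\{P\in V:P_\eta\in\mathcal B\}$ is a null set. For such $\eta$, the map $P\mapsto P_\eta$ is a diffeomorphism onto a neighborhood of the chosen point. Thus $\mathcal B$ has measure zero, which completes the proof of Theorem 2.

\begin{thebibliography}{99}
\bibitem{lodahl} P. Lodahl \emph{et al.}, Nature \textbf{541}, 473 (2017).
\bibitem{shen} J.-T. Shen and S. Fan, Phys. Rev. Lett. \textbf{98}, 153003 (2007).
\bibitem{mahmoodian} S. Mahmoodian, G. Calaj\'o, D. E. Chang, K. Hammerer, and A. S. S{\o}rensen, Phys. Rev. X \textbf{10}, 031011 (2020).
\bibitem{yang} F. Yang, P. S. Shah, C. Joshi, and M. Mirhosseini, arXiv:2607.05760.
\bibitem{cantu} S. H. Cantu \emph{et al.}, Nat. Phys. \textbf{16}, 921 (2020).
\bibitem{ip21} O. A. Iversen and T. Pohl, Phys. Rev. Lett. \textbf{126}, 083605 (2021); arXiv:2006.03408.
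\bibitem{ip22} O. A. Iversen and T. Pohl, Phys. Rev. Research \textbf{4}, 023002 (2022); arXiv:2110.12961.
\bibitem{girardeau} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{zhang} Y.-X. Zhang and K. M{\o}lmer, Phys. Rev. Lett. \textbf{122}, 203605 (2019).
\bibitem{schrinski} B. Schrinski and A. S. S{\o}rensen, arXiv:2110.15878.
\bibitem{shi26} J. Shi and A. Poddubny, arXiv:2604.20602.
\bibitem{chang} D. E. Chang, V. Gritsev, G. Morigi, V. Vuleti\'c, M. D. Lukin, and E. A. Demler, Nat. Phys. \textbf{4}, 884 (2008).
\bibitem{tabarelli} A. Tabarelli de Fatis, S. Matern, G. Rastelli, and I. Carusotto, arXiv:2601.07659.
\bibitem{kormos} M. Kormos, M. Collura, and P. Calabrese, Phys. Rev. A \textbf{89}, 013609 (2014).
\bibitem{caneva} T. Caneva, M. T. Manzoni, T. Shi, J. S. Douglas, J. I. Cirac, and D. E. Chang, New J. Phys. \textbf{17}, 113001 (2015).
\bibitem{shi15} T. Shi, D. E. Chang, and J. I. Cirac, Phys. Rev. A \textbf{92}, 053834 (2015).
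\bibitem{debruijn} N. G. de Bruijn, J. Indian Math. Soc. \textbf{19}, 133 (1955).
\bibitem{denardis} J. De Nardis and J.-S. Caux, arXiv:1410.0620.
\bibitem{mazza} P. P. Mazza, M. Collura, M. Kormos, and P. Calabrese, arXiv:1407.1037.
\bibitem{mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed. (Elsevier, Amsterdam, 2004).
\bibitem{lloyd} P. Lloyd, J. Phys. C \textbf{2}, 1717 (1969).
\bibitem{simon} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\bibitem{anderson} B. D. O. Anderson and S. Vongpanitlerd, \emph{Network Analysis and Synthesis} (Prentice-Hall, Englewood Cliffs, 1973).
\end{thebibliography}

\end{document}
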